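\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Classification of QC spaces]{The classification of closed manifolds with quasi-constant sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed manifold of dimension $n\geq 3$ carries a conformally flat metric of quasi-constant sectional curvature if and only if it can be obtained by gluing compact space forms conformally along totally umbilical boundary components. This removes the local, genericity and homological hypotheses from a theorem of Funar and supplies a converse. We then list these manifolds as connected sums. Conformal flatness is automatic for $n\geq 4$. If it is dropped for $n=3$, every closed $3$-manifold occurs.

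\medskip
\noindent AMS Math. Subj. Classification: 53C18, 53C21, 53C25, 57R30.
\end{abstract}

\maketitle

\section{Introduction}

Closed conformally flat manifolds have been classified only under additional assumptions. Kuiper \cite{Ku} showed that the simply connected ones are round spheres up to conformal equivalence, and Goldman \cite{Go} treated the case of nilpotent holonomy. For $n\geq 4$, do Carmo, Dajczer and Mercuri \cite{DDM} and Pinkall \cite{Pi} showed that a closed conformally flat hypersurface of $\R^{n+1}$ is a sphere with $1$-handles. The curvature of such a hypersurface is rotationally symmetric about some axis at each point. This intrinsic condition was studied by Chen and Yano \cite{CY}, Boju and Popescu \cite{BP}, and Ganchev and Mihova \cite{GM}. Its global consequences were investigated by Funar \cite{F}, whose terminology we use. The aim of this paper is to determine all closed manifolds which satisfy it.

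Metrics are $\mathcal C^\infty$, closed manifolds are connected, and $n\geq 3$. Conformally flat means locally conformally flat.

\begin{definition}
A Riemannian manifold $(M^n,g)$ is \emph{$1$-QC} if at each point there are a tangent line $\xi$ and numbers $H,N$ such that every tangent $2$-plane $\Pi$ has sectional curvature
\[K(\Pi)=H\sin^2\measuredangle(\Pi,\xi)+N\cos^2\measuredangle(\Pi,\xi).\]
It is \emph{locally $1$-QC} if $\xi$ can be chosen to be a smooth line field near every point, and \emph{globally $1$-QC} if this can be done on all of $M$.
\end{definition}

By \cite{BP} these are the notions used in \cite{F}. We write $C=\{H=N\}$ for the set of \emph{isotropic} points. The line $\xi$ is unique and smooth on $M-C$, but it need not extend to $C$. For $n\geq4$ a $1$-QC metric is conformally flat, because its Weyl tensor vanishes. In the conformally flat case $\xi^\perp$ is tangent to a foliation of $M-C$. Its leaves, the \emph{curvature leaves}, are totally umbilical and have constant curvature $\lambda$ (see section \ref{s:leaves}).

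Funar \cite{F} proved two theorems about a closed conformally flat $1$-QC manifold $M$. The first says that $M$ is a \emph{graph of space forms}, that is, a union of interval bundles and of compact constant curvature manifolds with totally umbilical boundary. It has three hypotheses:
\begin{itemize}
\item the metric is locally $1$-QC;
\item it is generic, meaning that $H$ is not constant on any connected open subset of $M-C$ whose closure meets $C$;
\item $H_1(M-C;\mathbb Q)$ has finite rank.
\end{itemize}
The second says that $M$ is a connected sum of $S^{n-1}$-bundles over $S^1$ if $\pi_1(M)$ is infinite and torsion-free, $\xi$ is orientable, $\lambda>0$ on $M-C$ and $H>0$ on $C$. To our knowledge these are the strongest results so far.

Graphs of space forms include all torus bundles over the circle, and some of these are not conformally flat \cite{Go}. A characterization therefore requires a narrower class.

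\begin{definition}\label{d:graph}
A \emph{piece} is a compact connected Riemannian manifold of constant curvature with totally umbilical, possibly empty, boundary. A \emph{conformal graph of space forms} is a closed manifold obtained from finitely many pieces by identifying their boundary components in pairs by conformal diffeomorphisms.
\end{definition}

Such a manifold has a natural flat conformal structure (section \ref{s:glue}). Inserting a cylinder at each identification shows that it is a graph of space forms in the sense of \cite{F}. Our main result dispenses with the three hypotheses above and includes the converse.

\begin{theorem}\label{main}
Let $(M^n,g)$ be a closed $1$-QC manifold, assumed conformally flat if $n=3$. Then exactly one of the following holds.
\begin{enumerate}
\item All curvature leaves are compact, and finitely many of them cut $(M,[g])$ into the pieces of a conformal graph of space forms.
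\item Up to scaling, $(M,g)$ is locally isometric to $\Hy^{n-1}\times\R$, and every curvature leaf is dense.
\end{enumerate}
In both cases $M$ is diffeomorphic to a conformal graph of space forms. Conversely, the conformal class of every conformal graph of space forms contains a locally $1$-QC metric.
\end{theorem}

Thus a closed conformally flat manifold has a $1$-QC metric in its conformal class exactly when it is a conformal graph of space forms or is conformal to an $\Hy^{n-1}\times\R$-manifold.

\begin{remark}
The second case occurs for every $n$. Take a closed hyperbolic $(n-1)$-manifold $P$ with $b_1(P)>0$ (see \cite{Mi}) and a homomorphism $\tau:\pi_1(P)\to\R$ taking an irrational value. Let $\pi_1(P)\times\Z$ act on $\Hy^{n-1}\times\R$ by $(\gamma,k)(x,t)=(\gamma x,t+\tau(\gamma)+k)$.
\end{remark}

Our second result turns Theorem \ref{main} into a list. Since $\pi_1(M)$ may have torsion, the summands are orbifolds. All our orbifolds have isolated singular points, modelled on $\R^n/G$ with $G\subset O(n)$ finite and acting freely on $S^{n-1}$.

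\begin{definition}\label{d:sum}
A \emph{cusp sum} is a closed connected orbifold built as follows. Truncate all cusps of finitely many complete hyperbolic orbifolds of finite volume along horospheres. Identify each boundary component either with another one by a homothety, or with itself by an isometric involution whose fixed points, if any, are isolated. Closed hyperbolic orbifolds count as cusp sums.

A \emph{connected sum} of finitely many closed orbifolds is a closed manifold built as follows. Choose finitely many disjoint pairs of points which include all the singular points, and remove a small ball about each point. Identify the two boundary components of each pair by a map induced by a linear isometry of the tangent cones. The points of a pair may lie on the same orbifold.
\end{definition}

The manifolds obtained as connected sums do not depend on the auxiliary metrics. Connected sums of this kind are used by Chen, Tang and Zhu \cite{CTZ}. Cusp sums are close to the cusp-decomposable manifolds of \cite{NP}, where affine gluings are allowed.

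\begin{theorem}\label{list}
A closed $n$-manifold admits a conformally flat $1$-QC metric if and only if it is diffeomorphic to a connected sum of orbifolds each of which is spherical, flat, modelled on $\Hy^{n-1}\times\R$, or a cusp sum.
\end{theorem}

In the next three corollaries $M$ is a closed conformally flat $1$-QC manifold. The empty connected sum is $S^n$.

\begin{corollary}\label{torsionfree}
If $\pi_1(M)$ is torsion-free, then $M$ is diffeomorphic to an ordinary connected sum of linear $S^{n-1}$-bundles over $S^1$, flat manifolds, $\Hy^{n-1}\times\R$-manifolds and nonsingular cusp sums. In general some finite cover of $M$ is of this form.
\end{corollary}

The following statement contains the second theorem of \cite{F}.

\begin{corollary}\label{positive}
If $\lambda>0$ on $M-C$, then $M$ is diffeomorphic to a connected sum of orbifolds of constant curvature. If also $H>0$ on $C$, these can be taken spherical. In that case $M$ is finitely covered by a connected sum of copies of $S^1\times S^{n-1}$, and it is a connected sum of linear $S^{n-1}$-bundles over $S^1$ when $\pi_1(M)$ is torsion-free. If $C\neq\emptyset$, the condition $H|_C>0$ already implies $\lambda>0$.
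\end{corollary}

At the end of section 4 of \cite{F} it is suggested that Gromov--Thurston manifolds \cite{GT} might give $1$-QC manifolds which are not built from space forms. This does not happen.

\begin{corollary}\label{negative}
If $M$ also admits a metric of negative sectional curvature, then it is diffeomorphic to a hyperbolic manifold.
\end{corollary}

There remains the case $n=3$ without conformal flatness. Here the condition imposes nothing on the topology.

\begin{theorem}\label{three}
Every closed $3$-manifold admits a globally $1$-QC metric.
\end{theorem}

The method in \cite{F} is to study the limits of curvature leaves at the frontier of $C$. We avoid this by encoding the metric in an equivariant map $\sigma$ from $\wt M$ to Minkowski space, whose rank is at most one. It is an intrinsic version of the family of spheres enveloped by a conformally flat hypersurface \cite{CY,DDM,Pi}. Each value of $\sigma$ defines, near the corresponding point, a conformal metric of constant curvature. The problem is to find a region bounded by leaves whose holonomy fixes this value.

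The paper is organized as follows. In section 2 we construct $\sigma$ and recover from it the local facts of \cite{BP,GM} and the completeness of the leaves, which is obtained in \cite{F} from a theorem of Reckziegel \cite{Re}. Section 3 contains the proof of Theorem \ref{main}. The leaves are shown to be compact by means of a finite invariant measure (Proposition \ref{compact}). The regions just mentioned come from a finiteness argument in the style of Kneser and Haken (Proposition \ref{local}). In section 4 we describe the pieces and prove Theorem \ref{list} and its corollaries. Theorem \ref{three} is proved in section 5.

\section{Preliminaries}

In sections 2.1--2.3, $(M,g)$ is a closed conformally flat $1$-QC manifold, $\Gamma=\pi_1(M)$, and $\wt C$ is the preimage of $C$ in the universal cover $\wt M$.

\subsection{The curvature functions}
Put $a=H/2$ and $b=N-H$. Locally on $M-C$ we let $\xi$ denote a unit vector field spanning the distinguished line, $\eta$ its dual $1$-form, and $\mathcal D=\ker\eta$. The Schouten tensor is
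\[S=ag+T,\qquad T=b\,\eta\otimes\eta\ \text{ on } M-C,\qquad T=0\ \text{ on } C.\]
We identify symmetric tensors with endomorphisms. By conformal flatness $S$ satisfies the Codazzi equation $(\nabla_XS)Y=(\nabla_YS)X$.

\begin{lemma}\label{smooth}
The functions $a$ and $b$ are smooth on $M$. The form $da$ vanishes on $\mathcal D$ and at every point of $C$.
\end{lemma}
\begin{proof}
The trace-free part $S^\circ$ of $S$ satisfies
\[\operatorname{tr}(S^\circ)^2=\frac{n-1}{n}\,b^2,\qquad \operatorname{tr}(S^\circ)^3=\frac{(n-1)(n-2)}{n^2}\,b^3.\]
A theorem of Joris \cite{J} states that a real function on a manifold is smooth if its square and its cube are smooth. So $b$ is smooth, and so are $a=(\operatorname{tr}S-b)/n$ and $T$. The Codazzi equation becomes
\begin{equation}\label{codazzi}
(\nabla_XT)Y-(\nabla_YT)X=da(Y)X-da(X)Y.
\end{equation}
On $M-C$ every $\nabla_ZT$ vanishes on $\mathcal D\times\mathcal D$. Taking $X,Y\in\mathcal D$ orthonormal and pairing \eqref{codazzi} with $Y$ gives $da(X)=0$.

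At a point of $C$ we have $T=0$, so each $\nabla_XT$ is a limit of symmetric tensors of rank at most one and has rank at most one. The sum of two non-proportional symmetric tensors of rank one has rank two. Hence all the $\nabla_XT$ are multiples of a single one, and the left side of \eqref{codazzi} lies in a fixed line. If $da\neq0$, the right side takes every value in $\ker da$, which has dimension $n-1\geq2$. So $da=0$.
\end{proof}

\subsection{The light cone}
Let $V=\R^{n+1,1}$ and let $\mathbb L\subset V$ be the future light cone. For $v\in V$ the section
\[Q(v)=\{x\in\mathbb L;\ \ip xv=1\},\]
when nonempty, is a complete simply connected $n$-manifold of constant curvature $-\ip vv$.

We use the classical immersion into the light cone \cite{Br,AD}, which exists for every conformally flat metric. Let $D:\wt M\to S^n$ be the developing map and $\rho:\Gamma\to O^+(n+1,1)$ its holonomy. If $g=e^{2f}D^*g_{S^n}$, then
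\[\phi=e^f(D,1):\wt M\to\mathbb L\]
is a $\rho$-equivariant isometric immersion. Let $\psi$ be the unique null field with $\ip\psi\phi=1$ and $\ip\psi{d\phi}=0$. Then $d\psi=d\phi\circ A$ for a symmetric tensor $A$, and $\nabla^2\phi=-g\,\psi-A\,\phi$. The Gauss equation says that an orthonormal pair $X,Y$ spans a plane of curvature $A(X,X)+A(Y,Y)$. Since $n\geq3$, it follows that $A=S$.

For our $1$-QC metric we set
\[\sigma=\psi-a\phi:\wt M\to V.\]
This map is smooth and equivariant, and it satisfies
\begin{gather}
\ip\sigma\phi=1,\qquad \ip\sigma{d\phi}=0,\qquad\ip\sigma\sigma=-H,\label{sigma1}\\
d\sigma=d\phi\circ T-da\;\phi,\qquad \nabla^2\phi=-g\,(\sigma+H\phi)-T\,\phi.\label{sigma2}
\end{gather}
By Lemma \ref{smooth}, $d\sigma=0$ at every point of $\wt C$.

\begin{lemma}\label{linear}
Let $u$ be a smooth positive function on a connected open subset of $\wt M$. Then $u^{-2}g$ has constant curvature if and only if $u=\ip\phi v$ for some $v\in V$. The vector $v$ is unique, and the curvature is $-\ip vv$. This holds for any conformally flat metric $g$.
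\end{lemma}
\begin{proof}
The immersion associated with $u^{-2}g$ is $\phi/u$. If $u=\ip\phi v$, it is a local isometry to $Q(v)$. If $u^{-2}g$ has constant curvature, its map $\sigma$ is a constant $v$ by \eqref{sigma2}, and $\ip{\phi/u}v=1$ by \eqref{sigma1}. Uniqueness holds because the image of an open set under $\phi$ spans $V$.
\end{proof}

\subsection{Curvature leaves}\label{s:leaves}
On $\wt M-\wt C$ put $\omega=b\,\eta$, which is defined up to sign. By Lemma \ref{smooth} we can write $da=\alpha\,\omega$. Then \eqref{sigma2} gives
\[d\sigma=\omega\otimes w,\qquad w=d\phi(\xi)-\alpha\phi,\qquad\ip ww=1.\]
Differentiating gives $d\omega\otimes w=\omega\wedge dw$, and pairing with $w$ gives $d\omega=0$. So $\mathcal D$ is integrable. Locally $\omega=dt$, where $t$ is unique up to $t\mapsto\pm t+\text{const}$, and $\sigma$ is a function of $t$ with $\sigma'=w$. In particular $\sigma$, $\pm w$ and $\sigma''$ are constant along each leaf.

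The tangential part of $dw(X)=0$, for $X\in\mathcal D$, reads
\begin{equation}\label{umbilic}
\nabla_X\xi=\alpha X.
\end{equation}
So the leaves are totally umbilical, with curvature $\lambda=H+\alpha^2$. Both $H=-\ip\sigma\sigma$ and $\alpha=-\ip\sigma{\sigma'}$ are functions of $t$, and hence so is $\lambda$. Finally, differentiating $\ip\phi{\sigma'}=0$ along $\xi$ gives
\begin{equation}\label{jacobi}
\frac1b=-\ip\phi{\sigma''}.
\end{equation}

\begin{lemma}\label{complete}
Every leaf $\wt L\subset\wt M$ is complete, and $\phi$ maps it isometrically onto the simply connected space form $Q(\sigma)\cap w^\perp$. It is a closed embedded hypersurface which separates $\wt M$. Along a unit speed geodesic of the leaf the function $y=1/b$ satisfies
\begin{equation}\label{ode}
\dddot y+\lambda\dot y=0.
\end{equation}
\end{lemma}
\begin{proof}
A geodesic of $\wt L$ of finite length converges to a point $q\in\wt M$. By \eqref{jacobi}, $1/b$ is bounded along it. So $q\notin\wt C$, and the geodesic can be continued in a foliation chart at $q$. Thus $\wt L$ is complete.

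The set $Q(\sigma)\cap w^\perp$ is the section of the light cone of $w^\perp\cong\R^{n,1}$ defined by $v=\sigma+\alpha w$, and $\ip vv=-\lambda$. It is simply connected because $n\geq3$. The local isometry $\phi$ from $\wt L$ to this set is therefore bijective. As the image is a closed submanifold of $V$, the leaf is closed and embedded. It separates because $\wt M$ is simply connected. A unit speed geodesic $x$ of the section satisfies $\ddot x=-v-\lambda x$, and \eqref{ode} follows from \eqref{jacobi}.
\end{proof}

Since $\omega$ is closed, a compact leaf $L\subset M$ has arbitrarily small tubular neighborhoods which are foliated by the level sets of $t$ (of $|t|$, if $L$ is one-sided). All leaves in such a neighborhood, except possibly $L$, are two-sided. The neighborhood lifts to a foliated product $\wt L\times(-\epsilon,\epsilon)$ in $\wt M$.

\subsection{Conformal gluing}\label{s:glue}
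A boundary component of a piece has constant curvature. Its universal cover develops bijectively onto a round $S^{n-1}\subset S^n$, onto such a sphere minus a point, or onto a round ball in such a sphere. Conformal diffeomorphisms between these models are restrictions of M\"obius transformations, also when $n=3$. Each gluing map in Definition \ref{d:graph} therefore extends, in charts, to a unique M\"obius transformation of $S^n$ which places the two collars on opposite sides. This defines the flat conformal structure of a conformal graph.

Consequently, a closed conformally flat manifold is a conformal graph of space forms if and only if it can be cut, along finitely many disjoint closed two-sided totally umbilical hypersurfaces, into compact manifolds which carry conformal metrics of constant curvature. Here we use that being totally umbilical is conformally invariant.

\section{The topology of $1$-QC manifolds}

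\subsection{Reduction to two propositions}\label{s:reduction}
Let $(M,g)$ be a closed conformally flat $1$-QC manifold. A \emph{chamber} is a component $X$ of the complement of finitely many compact two-sided leaves. Its completion $\wh X$ in the path metric is a compact manifold with totally umbilical boundary.

\begin{proposition}\label{compact}
Either all curvature leaves are compact, or alternative (2) of Theorem \ref{main} holds.
\end{proposition}

\begin{proposition}\label{local}
Assume that all curvature leaves are compact. Then every $p\in M$ lies in a chamber $X$ such that $\wh X$ carries a metric conformal to $g$ of constant curvature $H(p)$. If $p\notin C$, then $X$ can be chosen inside any given neighborhood of the leaf through $p$.
\end{proposition}

\begin{proof}[Proof of the dichotomy in Theorem \ref{main}, assuming these propositions]
Suppose that all leaves are compact. Cover $M$ by finitely many of the chambers given by Proposition \ref{local}, and let $\Sigma$ be the union of the leaves used to define them. A component of $M-\Sigma$ meets one of these chambers and is therefore contained in it. So its completion carries a conformal metric of constant curvature. By section \ref{s:glue}, $(M,[g])$ is a conformal graph of space forms.
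\end{proof}

\subsection{Proof of Proposition \ref{compact}}
Both lemmas below rest on the trivial fact that $\int_M|b|\,d\mathrm{vol}<\infty$. This integral is the total volume of the leaves with respect to the transverse measure $|\omega|$. For a related use of finite volume along nullity leaves, see \cite{FZ}.

\begin{lemma}\label{clopen}
The set $\{\lambda>0\}$ is open and closed in $M-C$.
\end{lemma}
\begin{proof}
By Selberg's lemma \cite{Se}, the finitely generated linear group $\rho(\Gamma)$ has a torsion-free subgroup of some finite index $m$. A leaf $L$ with $\lambda>0$ is the quotient of a sphere $\wt L$ by its finite stabilizer. Since $\phi$ is injective on $\wt L$, the homomorphism $\rho$ is injective on this stabilizer, which thus has order at most $m$. Hence
\[\mathrm{vol}(L)\geq c\,\lambda^{-(n-1)/2},\qquad c=\mathrm{vol}(S^{n-1})/m.\]

Suppose that $p\in M-C$ is a limit of points with $\lambda>0$ and that $\lambda(p)=0$. Take a compact transverse arc with $p$ in its interior. On this arc $\lambda$ takes all values in some interval $[0,\epsilon]$, and $|\lambda'(t)|\leq K$ for some $K$. The function $|\lambda'|=|d\lambda|/|b|$ is constant along leaves. So the set $A=\{|d\lambda|\leq K|b|\}\subset M-C$ contains a leaf of curvature $s$ for each $s\in(0,\epsilon]$. The coarea formula gives
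\[K\int_M|b|\,d\mathrm{vol}\ \geq\ \int_A|d\lambda|\,d\mathrm{vol}\ \geq\ c\int_0^\epsilon s^{-(n-1)/2}\,ds=\infty,\]
because $n\geq3$. This is a contradiction.
\end{proof}

Leaves with $\lambda>0$ are compact by Lemma \ref{complete}. The other leaves fill the set $U=\{\lambda\leq0\}$, which we now know to be open and closed in $M-C$.

\begin{lemma}\label{recurrence}
The function $b$ is constant along every leaf in $U$.
\end{lemma}
\begin{proof}
The geodesic flow of the leaves is a complete flow on the unit sphere bundle of $\mathcal D|_U$. It preserves the product of $|\omega|$ and the Liouville measure of the leaves. This measure has full support and finite mass $\mathrm{vol}(S^{n-2})\int_U|b|\,d\mathrm{vol}$. By the Poincar\'e recurrence theorem, a dense set of vectors is recurrent in both time directions.

When $\lambda\leq0$, a nonconstant solution of \eqref{ode} tends to $\pm\infty$ in at least one direction. So $b$ is constant along each geodesic which is recurrent in both directions. By continuity $db$ vanishes on $\mathcal D|_U$.
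\end{proof}

\begin{proof}[End of proof of Proposition \ref{compact}]
Let $\wh U\to U$ be the double cover consisting of the unit vectors in the distinguished line. On $\wh U$ the vector field $\xi$ is globally defined. By Lemma \ref{recurrence}, $\eta=\omega/b$ is closed. So $\xi$ is geodesic and its local flow $\Phi_s$ preserves the foliation.

Suppose that there is a noncompact leaf $L\subset\wh U$. As $b$ is a nonzero constant on $L$, the closure $Z$ of $L$ in $\wh U$ is compact. Choose $\delta>0$ such that $\Phi_s$ is defined near $Z$ for $|s|<\delta$. Cover $Z$ by finitely many relatively compact foliation charts. Since $L$ is not compact, it meets one of them in infinitely many plaques. There are therefore numbers $s_j\to0$, $s_j\neq0$, such that $\Phi_{s_j}(L)$ meets $L$. Then $\Phi_{\pm s_j}(L)\subset L$. The integer multiples of the $s_j$ are dense in $\R$, so $\Phi_s(Z)\subset Z$ for all $|s|<\delta$.

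Now $Z$ is a union of leaves and is invariant under the transverse flow, so it is open. Its image in $M$ is open and compact, hence equal to $M$. Thus $C$ is empty and there is a dense leaf. The functions $H$ and $b$ are constant on this leaf and hence on $M$. Then $\alpha=0$, and $\xi$ is parallel by \eqref{umbilic}. So $\wt M$ is the Riemannian product of a leaf and a line, and $N=0$. We have $H=-b\neq0$ and $H=\lambda\leq0$, so the leaves are hyperbolic. They are translates of one another under $\Phi$, so all of them are dense.
\end{proof}

\subsection{Decreasing sequences of chambers}
In this subsection and the next, all leaves are assumed compact. The set $M-C$ may have infinitely many components. We show that only finitely many cuts can affect the fundamental group. We need the following theorem of Gromov \cite{Gr} and Alexander and Bishop \cite{AB}; see also \cite{YZ}.

\begin{theorem}\label{thin}
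Given $n$ and $A$, there is an $\epsilon>0$ with the following property. Let $Y$ be a compact connected Riemannian $n$-manifold with nonempty boundary. Suppose that its sectional curvature and the second fundamental form of $\partial Y$ are bounded by $A$ in absolute value, and that every point is within distance $\epsilon$ of $\partial Y$. Then $Y$ or a double cover of $Y$ is diffeomorphic to $W\times[0,1]$, with $W$ a closed manifold.
\end{theorem}

\begin{lemma}\label{stable}
Let $p\in M$ and let $L_1,L_2,\dots$ be distinct two-sided leaves not containing $p$. Let $X_k$ be the component of $M-(L_1\cup\dots\cup L_k)$ which contains $p$, and let $\Gamma_k\subset\Gamma$ be the image of $\pi_1(X_k,p)$. Then the decreasing sequence $\Gamma_k$ is eventually constant.
\end{lemma}
\begin{proof}
We first discard the leaves of large curvature. A \emph{round disc} in $M$ is the image of a closed round ball of $S^n$ under a conformal embedding. Call a leaf \emph{trivial} if it bounds a round disc. A leaf in the interior of a round disc is a closed totally umbilical hypersurface of a round ball, so it is a round sphere and is trivial. A leaf with $\lambda>0$ has diameter at most $\pi/\sqrt\lambda$, and $M$ is covered by the interiors of finitely many round discs. By the Lebesgue number lemma, $\lambda$ is bounded above on the nontrivial leaves. Since $\alpha^2=\lambda-H$, the nontrivial leaves have uniformly bounded second fundamental forms.

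If $p$ lies in a round disc bounded by some $L_j$, then $\Gamma_k$ is trivial for $k\geq j$. Suppose that this does not happen. Then the round discs bounded by the trivial $L_j$ are pairwise nested or disjoint, and they do not meet any nontrivial leaf. So $X_k$ is obtained from the chamber defined by the nontrivial leaves among $L_1,\dots,L_k$ by removing finitely many disjoint closed discs. This does not change the fundamental group, because $n\geq3$. We may therefore assume that all the $L_k$ are nontrivial.

If $L_{k+1}\not\subset X_k$, then $X_{k+1}=X_k$. If $L_{k+1}\subset X_k$ and $X_k-L_{k+1}$ is connected, there is a loop in $X_k$ which crosses $L_{k+1}$ once and misses $L_1,\dots,L_k$. The classes of such leaves $L_{k+1}$ are therefore linearly independent in $H_{n-1}(M;\Z/2\Z)$, so this case occurs only finitely often.

For the remaining $k$, the set $X_k-L_{k+1}$ has two components, $X_{k+1}$ and $Y_k$. The chambers $Y_k$ are pairwise disjoint. So their volumes tend to zero, and hence so do the radii of the largest metric balls of $M$ which they contain. Thus Theorem \ref{thin} applies to $\wh Y_k$ for large $k$. It follows that $\pi_1(L_{k+1})\to\pi_1(\wh Y_k)$ is onto, unless $\wh Y_k$ is doubly covered by $W\times[0,1]$ and the deck transformation exchanges the two ends.

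In the exceptional case the double cover is trivial over $\partial\wh Y_k=L_{k+1}$, so it extends to a double cover of $M$ which is trivial outside $Y_k$. Its class in $H^1(M;\Z/2\Z)$ is nonzero on $Y_k$ and zero on every other $Y_j$. These classes are linearly independent, so the exceptional case also occurs only finitely often. In all other cases van Kampen's theorem shows that $\pi_1(X_{k+1})\to\pi_1(X_k)$ is onto.
\end{proof}

\subsection{Proof of Proposition \ref{local}}
If $C=M$, then $\sigma$ is constant and $g$ has constant curvature, so we take $X=M$. Otherwise choose distinct two-sided leaves $L_1,L_2,\dots$, not containing $p$, whose union is dense in $M-C$. Define $X_k$ and $\Gamma_k$ as in Lemma \ref{stable}. If $p\notin C$, then by density $X_k$ eventually lies in any given foliated tubular neighborhood of the leaf through $p$.

Fix a lift $\tilde p$ of $p$. Let $F_k\subset\wt M$ be the closure of the component of the preimage of $X_k$ which contains $\tilde p$. Lifted leaves separate $\wt M$, so $F_k$ is a manifold with boundary and $F_k/\Gamma_k=\wh X_k$. Put $F=\bigcap_kF_k$.

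\begin{lemma}\label{constant}
The map $\sigma$ is constant on $F$.
\end{lemma}
\begin{proof}
Let $q\in\wt M$ with $\sigma(q)\neq\sigma(\tilde p)$. Choose a linear form $\ell$ on $V$ such that the smooth function $f=\ell\circ\sigma$ takes different values at $q$ and $\tilde p$. By Sard's theorem, $f$ has a regular value $c$ strictly between them. Since $d\sigma=0$ on $\wt C$, the hypersurface $f^{-1}(c)$ misses $\wt C$, and its components are leaves.

A path from $\tilde p$ to $q$ which is transverse to $f^{-1}(c)$ meets it an odd number of times. So it meets some component $\wt L$ an odd number of times, and $\wt L$ separates $\tilde p$ from $q$. The leaf $\wt L$ covers a compact leaf. Hence it has a foliated product neighborhood $\wt L\times(-\epsilon,\epsilon)$, which we may assume to contain neither $\tilde p$ nor $q$. Every slice of this neighborhood separates $\tilde p$ from $q$, and by density one of the slices covers some $L_k$. Then $q\notin F_k$.
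\end{proof}

By Lemma \ref{stable} there is a subgroup $\Gamma_*$ with $\Gamma_k=\Gamma_*$ for all large $k$. It preserves $F$. Put $v=\sigma(\tilde p)$. For $\gamma\in\Gamma_*$, Lemma \ref{constant} gives
\[\rho(\gamma)v=\sigma(\gamma\tilde p)=v.\]
So the function $u=\ip\phi v$ descends to $\wt M/\Gamma_*$. By \eqref{sigma1} and Lemma \ref{constant}, $u=1$ on $F$. For large $k$ the sets $F_k/\Gamma_*$ are compact, and they decrease to $F/\Gamma_*$. Hence $u>0$ on $F_k$ for large $k$. By Lemma \ref{linear}, $u^{-2}g$ is a metric of constant curvature $-\ip vv=H(p)$ on $\wh X_k$. This proves Proposition \ref{local}. \qed

\subsection{The case of dense leaves}
The next lemma uses Tischler's perturbation \cite{Ti}. We allow singular points for use in section 4.

\begin{lemma}\label{tischler}
A closed orbifold $O=(\Hy^{n-1}\times\R)/\Gamma$ with isolated singularities is diffeomorphic to a conformal graph of space forms, whose pieces may contain singular points in their interiors.
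\end{lemma}
\begin{proof}
The coordinate $t$ on $\R$ satisfies $t\circ\gamma=\varepsilon(\gamma)t+\tau(\gamma)$, where $\varepsilon:\Gamma\to\{\pm1\}$ is a character and $\tau$ is a cocycle:
\[\tau(\gamma\gamma')=\tau(\gamma)+\varepsilon(\gamma)\tau(\gamma').\]
As $\Gamma$ is finitely generated, the cocycles form a finite-dimensional space defined by linear equations with integer coefficients. So the rational cocycles are dense in it.

Let $\chi$ be a smooth function with compact support such that $\sum_\gamma\chi\circ\gamma^{-1}=1$. For a cocycle $\beta$, the function $f_\beta=\sum_\gamma\beta(\gamma)\,\chi\circ\gamma^{-1}$ satisfies $f_\beta\circ\gamma=\varepsilon(\gamma)f_\beta+\beta(\gamma)$. It depends linearly on $\beta$, and $|df_\beta|$ is $\Gamma$-invariant. Choose $\beta$ so that $\tau+\beta$ is rational and $|df_\beta|<1/2$. Then $(x,t)\mapsto(x,t+f_\beta(x,t))$ is a diffeomorphism which conjugates $\Gamma$ to a group of isometries with cocycle $\tau+\beta$. The values of this cocycle have a common denominator. We may thus assume that the image of $\Gamma$ in $\mathrm{Isom}(\R)$ is discrete.

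Choose an invariant discrete subset of $\R$ with gaps shorter than $\pi$, avoiding the centers of reflections and the levels of singular points. It cuts $\Hy^{n-1}\times\R$ into slabs $\Hy^{n-1}\times I$. If $t_I$ is the midpoint of $I$, the metric
\[\cos^{-2}(t-t_I)\,(g_{\Hy^{n-1}}+dt^2)\]
on the slab is hyperbolic, with totally umbilical boundary. These metrics are $\Gamma$-invariant, and they descend to the required pieces.
\end{proof}

\subsection{End of proof of Theorem \ref{main}}
By section \ref{s:reduction} and Lemma \ref{tischler}, only the converse remains. Let $(M,[g])$ be a conformal graph of space forms, with $g$ any smooth metric in its conformal class, and let $\phi$ be the associated immersion. Call the functions $\ip\phi v$, $v\in V$, \emph{linear}.

\begin{lemma}\label{warp}
Let $u>0$ and $z$ be linear functions on an open set, such that $s=z/u$ has no critical point. For every smooth positive function $f$, the metric $(uf(s))^{-2}g$ is globally $1$-QC on this set.
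\end{lemma}
\begin{proof}
The metric $g_0=u^{-2}g$ has constant curvature, and $s$ is a linear function for its immersion $\phi/u$. By \eqref{sigma2}, the $g_0$-Hessian of $s$ is a multiple of $g_0$ at each point. The Schouten tensor of $h^{-2}g_0$ is
\[S_{g_0}+h^{-1}\nabla^2h-\tfrac12h^{-2}|dh|^2g_0.\]
For $h=f(s)$ this is a combination of $g_0$ and $ds\otimes ds$. The metric is conformally flat, so it is $1$-QC with $\xi$ normal to the level sets of $s$.
\end{proof}

Let $L$ be one of the gluing hypersurfaces, and fix a lift $\wt L\subset\wt M$. By Lemma \ref{linear}, the constant curvature metrics on its two sides are $u_0^{-2}g$ and $u_1^{-2}g$, with $u_0,u_1$ linear. As $\wt L$ develops into a round sphere, there is a unit spacelike vector $w$ such that $z=\ip\phi w$ vanishes transversally along $\wt L$. We choose its sign so that $z>0$ on the side of $u_1$.

The stabilizer of $\wt L$ preserves both sides, so it fixes $w$ and the vectors defining $u_0$ and $u_1$. Hence $u_0,u_1,z$ descend to a tubular neighborhood of $L$, on which we may assume that $u_0,u_1>0$. For small $\delta>0$ define there
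\[
u=\begin{cases}
u_0&\text{if } z\leq-\delta u_1,\\
u_0+u_1+z/\delta&\text{if }-\delta u_1\leq z\leq0,\\
u_0+u_1-z/\delta&\text{if }0\leq z\leq\delta u_0,\\
u_1&\text{if }\delta u_0\leq z.
\end{cases}
\]
This function is continuous, and $u\geq\min(u_0,u_1)>0$. It is locally linear away from three disjoint compact hypersurfaces parallel to $L$. Near each of them it has the form
\[u=\bar u+\kappa\max(\bar z,0),\]
where $\kappa$ is a constant, $\bar u>0$ and $\bar z$ are linear, and $\bar z$ vanishes transversally along the hypersurface. Replace $u$ there by $\bar uf(\bar z/\bar u)$, where $f$ is smooth and positive near $0$ and equals $1+\kappa\max(s,0)$ outside a much smaller neighborhood of $s=0$.

The resulting function $u$ is smooth. By Lemmas \ref{linear} and \ref{warp}, $u^{-2}g$ is locally $1$-QC, and it agrees with the given metrics outside a thin neighborhood of $L$. Doing this for every $L$ produces a locally $1$-QC metric in $[g]$. Theorem \ref{main} is proved. \qed

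\section{Proof of Theorem \ref{list}}

\subsection{Outline}
We show that each piece is a quotient of a model space with disjoint round regions removed. Filling in the balls among these regions undoes the connected sums. What is left is a closed orbifold of constant curvature, an interval bundle, or a truncated hyperbolic orbifold. These are then reassembled along their flat and hyperbolic boundary components.

\subsection{The pieces}
Let $X$ be a piece of curvature $c$, let $\Delta=\pi_1(X)$, and let $\mathbb M_c$ be the simply connected model space of curvature $c$.

\begin{lemma}\label{holes}
The developing map identifies the universal cover $\wt X$ with $\mathbb M_c-\bigcup_iB_i$. Here the $B_i$ have disjoint closures, and each of them is an open side of a complete connected totally umbilical hypersurface. In particular $\Delta$ acts faithfully and discretely on $\mathbb M_c$, and the boundary components of $X$ are $\pi_1$-injective.
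\end{lemma}
\begin{proof}
Each component of $\partial\wt X$ is complete. It develops by a local isometry to a complete connected totally umbilical hypersurface, which is simply connected since $n\geq3$. So this map is bijective. Attach to $\wt X$, along this component, the closed side of the hypersurface into which the outward normal points. Doing this for all components gives a connected manifold without boundary, together with a local isometry to $\mathbb M_c$. This manifold is complete, because the components of $\partial\wt X$ have collars of uniform width. The local isometry is therefore bijective.
\end{proof}

If $c>0$, then $\Delta$ is finite. Conversely, suppose that $\Delta$ is finite. Embed $\mathbb M_c$ conformally in $S^n$. A finite M\"obius group preserves a round metric, so after a conformal change we may and do assume that $c>0$. Then all the $B_i$ are balls. If $\Delta$ is infinite, then $\wt X$ is not compact, so every $B_i$ with compact boundary is again a ball.

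Let $\wt X^+$ be the union of $\wt X$ and all those $B_i$ which are balls, and put $X^+=\wt X^+/\Delta$. The stabilizer of a ball fixes its center and acts freely on its boundary. So $X^+$ is a compact orbifold of constant curvature, whose singular points are among these centers, and $X$ is obtained from $X^+$ by removing geodesic balls. The components of $\partial X^+$ are flat or hyperbolic manifolds.

A \emph{tube} is either $L\times[-1,1]$ or its quotient by $(x,s)\mapsto(\iota x,-s)$. Here $L$ is a closed flat or hyperbolic manifold and $\iota$ is an isometric involution whose fixed points, if any, are isolated. In the second case the tube is called \emph{twisted}. A \emph{core} is a hyperbolic orbifold of finite volume with compact, possibly empty, totally geodesic boundary, whose cusps have been truncated along horospheres.

\begin{lemma}\label{shape}
If $\partial X^+\neq\emptyset$, there is a diffeomorphism from $X^+$ to a tube or a core which is a homothety on each boundary component.
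\end{lemma}
\begin{proof}
We have $c\leq0$, and we normalize to $c\in\{0,-1\}$. In this proof the $B_i$ are the regions which are not balls. By cocompactness, $\wt X^+$ lies within a bounded distance of its boundary.

Suppose first that $\wt X^+$ is the region between two parallel hypersurfaces. The normal segments identify it with a product, and the normal projections between parallel hypersurfaces are homotheties. The group $\Delta$ preserves this structure, and a subgroup of index at most two preserves both boundary components. So $X^+$ is a tube. This happens in the following three cases.
\begin{itemize}
\item If $c=0$, the $B_i$ are disjoint half-spaces, and by cocompactness there are exactly two.
\item If $c=-1$ and $B_1$ is the complement of a closed horoball, any other $B_i$ is a concentric horoball, and by cocompactness there is exactly one.
\item If $c=-1$ and two of the $\partial B_i$ are equidistant from the same hyperplane, the region between them has bounded width and contains no further $B_j$.
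\end{itemize}

In the remaining case $c=-1$, and each $B_i$ is either a horoball or a side of a hypersurface equidistant from a hyperplane. For $B_i$ of the second kind, let $P_i$ be the closed half-space with the same disc at infinity. The interiors of these discs are disjoint, and no two of the discs are complementary. So the $P_i$ are pairwise disjoint.

There are finitely many $\Delta$-orbits of regions, so each $P_i$ lies within a uniformly bounded distance of $B_i$. We can thus choose a $\Delta$-invariant family of smaller regions $B_i'\subset B_i$, with $\partial B_i'$ parallel to $\partial B_i$, such that $B_i'\subset P_i$ for regions of the second kind, while the horoballs $B_i'$ have closures disjoint from all the $P_j$. Remove from $\Hy^n$ these horoballs $B_i'$ and the interiors of the $P_j$. The quotient by $\Delta$ is a core $Y$.

The compact orbifold $(\Hy^n-\bigcup B_i')/\Delta$ is obtained from $X^+$, and also from $Y$, by adding collars swept out by normal geodesics. These collars are products, since the stabilizer of $B_i$ acts freely on $\partial B_i$ and on every parallel hypersurface. Sliding along them gives the required diffeomorphism.
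\end{proof}

\subsection{End of proof of Theorem \ref{list}}\label{s:endlist}
Suppose that $M$ admits a conformally flat $1$-QC metric. By Theorem \ref{main} we may assume that $M$ is a conformal graph of space forms.

Consider first a gluing map $S^{n-1}/G\to S^{n-1}/G'$ between spherical boundary components, where $G,G'\subset O(n)$. It lifts to some $A\in O^+(n,1)$ with $AGA^{-1}=G'$. Let $A=k\exp(P)$ be the Cartan decomposition, with $k\in O(n)$. By its uniqueness, $P$ commutes with $G$ and $kGk^{-1}=G'$. So $k\exp(sP)$, $0\leq s\leq1$, defines an isotopy between the gluing map and an isometry. Therefore $M$ is a connected sum of the closed connected orbifolds $O$ which are obtained by gluing the $X^+$ along their remaining boundary components. The remaining gluing maps are conformal diffeomorphisms between closed flat or hyperbolic manifolds, so they are homotheties.

If $O$ is a single $X^+$ without boundary, it is spherical, flat or hyperbolic. Otherwise, by Lemma \ref{shape}, it is made of tubes and cores glued by homotheties.

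Suppose that there are only tubes. They form a cycle, or a chain with a twisted tube at each end. Give them product metrics, and rescale these one after another so that the gluing maps become isometries. In a cycle the last gluing map is then a homothety between closed manifolds of equal volume, so it is an isometry as well. Thus $O$ is flat or modelled on $\Hy^{n-1}\times\R$.

Suppose that there is a core. Each maximal chain of tubes either joins two boundary components of cores, or starts at one and ends in a twisted tube. Collapsing the chain replaces it by a homothety between the two components, or by an isometric involution of the single component. A homothety between totally geodesic boundary components is an isometry, since both have curvature $-1$. So performing all the identifications of totally geodesic components yields complete hyperbolic orbifolds of finite volume with truncated cusps. The identifications which remain exhibit $O$ as a cusp sum.

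Conversely, each orbifold in the list is diffeomorphic to a conformal graph of space forms with singular points allowed in the interiors of the pieces. This is clear for spherical and flat orbifolds, and it is Lemma \ref{tischler} for $\Hy^{n-1}\times\R$. For a cusp sum the pieces are the truncated hyperbolic orbifolds, together with a flat twisted tube for each boundary component which is identified with itself. In a connected sum we may move the chosen regular points into the interiors of the pieces and remove geodesic balls for the constant curvature metrics. The new gluing maps are then homotheties, and no singular points remain. So the connected sum is a conformal graph of space forms, and Theorem \ref{main} provides the metric. \qed

\subsection{Proof of the corollaries}
By Lemma \ref{holes}, $\pi_1(M)$ is the fundamental group of a graph of groups whose vertex groups are the groups $\Delta$ of the pieces. In particular these groups inject into $\pi_1(M)$, and each finite subgroup of $\pi_1(M)$ is conjugate into one of them.

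\begin{proof}[Proof of Corollary \ref{torsionfree}]
If $\pi_1(M)$ is torsion-free, then so is every $\Delta$. So the $X^+$ are nonsingular, and the spherical ones are spheres. A sum at two points of the same connected manifold adds a linear $S^{n-1}$-bundle over $S^1$ as an ordinary summand. This gives the first claim.

In general, the holonomy $\rho$ of the conformal graph is injective on each $\Delta$ by Lemma \ref{holes}, so $\ker\rho$ is torsion-free. By Selberg's lemma $\rho(\pi_1(M))$ has a torsion-free subgroup of finite index. Its preimage is a torsion-free subgroup of finite index in $\pi_1(M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{positive}]
If $\lambda>0$, we are in case (1) of Theorem \ref{main} and all the gluing hypersurfaces are spherical. So every $X^+$ is closed, and the first claim follows from section \ref{s:endlist}.

Suppose also that $H|_C>0$. In Proposition \ref{local}, the chamber around a point of $C$ has a metric of positive constant curvature, so its fundamental group is finite. The chamber around any other point can be chosen in a tubular neighborhood of a spherical leaf, which also has finite fundamental group. Every piece lies in one of these chambers and is $\pi_1$-injective in $M$. So every $\Delta$ is finite and every $X^+$ is spherical. If $\pi_1(M)$ is torsion-free, all the $X^+$ are spheres, and $M$ is a connected sum of linear sphere bundles. In general we apply this to an orientable finite cover with torsion-free fundamental group.

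Finally, if $C\neq\emptyset$, every component of $M-C$ accumulates at a point of $C$. If $H|_C>0$, then $\lambda\geq H>0$ near that point, and Lemma \ref{clopen} gives $\lambda>0$ on the whole component.
\end{proof}

\begin{proof}[Proof of Corollary \ref{negative}]
The group $\pi_1(M)$ is torsion-free, one-ended and word hyperbolic. All summands in Corollary \ref{torsionfree} have infinite fundamental group, so there is exactly one, and it is not a sphere bundle. It is not flat or modelled on $\Hy^{n-1}\times\R$, since these model spaces are not Gromov hyperbolic. A cusp sum with a cusp has $\Z^{n-1}$ in its fundamental group. So $M$ is hyperbolic.
\end{proof}

\section{More about dimension three}

We prove Theorem \ref{three}. We use the theorem of Myers (\cite{My1} for orientable manifolds, \cite{My2} in general), combined with Thurston's hyperbolization theorem \cite{Th}. It states that every closed $3$-manifold $M$ contains a knot with a solid torus neighborhood whose complement has a complete hyperbolic metric of finite volume.

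The cusp of the complement is $T^2\times[0,\infty)$ with metric $dr^2+e^{-2r}g_0$, where $g_0$ is flat. Replace $e^{-r}$ by a smooth positive function $f$ which equals $e^{-r}$ for $r\leq1$ and is constant for $r\geq2$, and truncate at $r=4$. The metric $dr^2+f^2g_0$ is $1$-QC, with
\[\xi=\partial_r,\qquad H=-(f'/f)^2,\qquad N=-f''/f.\]
It is a flat product for $2\leq r\leq4$.

Write the boundary torus as the quotient of $\R^2$ by the lattice generated by $(\ell,0)$ and $(\theta_0,h)$, where $(\ell,0)$ represents the meridian of the knot. Let $D$ be a rotationally symmetric disc which, near its boundary, is a flat cylinder of circumference $\ell$. Consider the isometry of $D\times\R$ which rotates $\partial D$ through the length $\theta_0$ and translates the coordinate $z$ of $\R$ by $h$. The quotient is a solid torus. It is $1$-QC with $\xi=\partial_z$, with $N=0$, and with $H$ equal to the Gauss curvature of $D$. Its boundary has a flat product collar and is isometric to our torus, meridian to meridian. Gluing gives a smooth $1$-QC metric on $M$.

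It remains to choose the line field, which is arbitrary wherever the curvature is constant. The hyperbolic part, truncated at $r=1/2$, has Euler characteristic zero. So $\partial_r$ extends over it to a nowhere vanishing vector field. In the flat region $2\leq r\leq4$ we rotate $\partial_r$ to $\partial_z$. The metric is globally $1$-QC with respect to the resulting field. \qed

\end{document}
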